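\documentclass[a4paper,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Fermi hyperacceleration and deceleration with a pulse of zero integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manchein and Beims found numerically that, in the static Fermi-Ulam model, a
pulse must have a positive time integral to produce hyperacceleration. We prove
this criterion for every bounded pulse. For a periodic wall which really moves
the integral vanishes. We show that the complete model hyperaccelerates
nevertheless. There is a periodic wall, with bounded velocity and arbitrarily
small amplitude, for which an open set of orbits of infinite area gains speed
{\it exponentially} in time. The rate is as close as desired to the largest one
allowed by the wall velocity. Running the wall forwards and backwards steers a
whole bunch of particles to a chosen speed. The regularity is sharp: a wall with
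continuous velocity has no exponential orbit, while any modulus of continuity
weaker than Lipschitz allows all fast orbits to be exponential.
\end{abstract}

\maketitle

Fermi~\cite{fermi} attributed the energy of cosmic rays to repeated encounters
with moving magnetic fields. Ulam~\cite{ulam} reduced the question to a particle
bouncing between a fixed wall and a periodically moving one, the Fermi-Ulam (FU)
model. Its static version~\cite{ll} keeps the kicks of the wall and drops its
displacement. For a sufficiently smooth wall, invariant curves bound every
orbit~\cite{pust,laed}. Zharnitsky~\cite{zhar} obtained escaping orbits for
nonsmooth walls, with linear growth in the piecewise linear case (see also
\cite{dong}). De Simoi and Dolgopyat~\cite{dsd} proved that, with one jump in the
wall velocity, the escaping orbits may have infinite measure. Their normal form
changes the action by a bounded amount per period, so the speed again grows at
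most linearly in time. Exponential growth has been found in {\it two-dimensional}
billiards, for single orbits~\cite{gt} and in rectangles with moving
slits~\cite{str}, where it is proved for sets of infinite measure~\cite{zhou,kz}.
In one dimension, Manchein and Beims~\cite{mb} drove the static model with a
deformed sawtooth. From simulations they concluded that hyperacceleration requires
a positive time integral of the pulse, and deceleration a negative one, and they
expected the same for other pulses. However, the pulse of a moving wall is a
multiple of its velocity, so periodicity forces the integral to vanish.

In this paper we obtain hyperacceleration, deceleration and their control without
the static approximation and with a vanishing integral. To our knowledge this is
the first periodic one-dimensional FU model with exponential acceleration on a set
of positive measure. Let the period be $1$, and let the pulse $f(t)$ be the speed
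gained in a collision at time $t$. The static map is
\begin{equation}
V_{n+1}=|V_n+f(t_n)|,\qquad t_{n+1}=t_n+\frac{\mu}{V_{n+1}} .
\label{static}
\end{equation}
We write $\bar f=\int_0^1f\,dt$. The sawtooth of \cite{mb} has
$\bar f=v_0(\eta_2-\eta_1)/[2(\eta_1+\eta_2)]$. In the complete model the distance
between the walls is $L(t)/2$, with $L$ positive, periodic and Lipschitz. For a
particle faster than the wall,
\begin{equation}
t_{n+1}=t_n+\frac{L(t_n)+L(t_{n+1})}{2V_n},\qquad
V_{n+1}=V_n+f(t_{n+1}),\qquad f=-L' .
\label{full}
\end{equation}
The first equation has a unique solution by contraction. At fixed $V_n$ it gives
$\partial t_{n+1}/\partial t_n=[V_n-f(t_n)/2]/[V_{n+1}-f(t_{n+1})/2]$, so
$(V-f/2)\,dt\,dV$ is invariant. Area means this measure for (\ref{full}) and
$dt\,dV$ for (\ref{static}), with $t$ taken modulo $1$. We call an orbit
{\it hyperaccelerated} (case ${\bf H}$) if $\liminf t_n^{-1}\ln V_n>0$. Growth
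proportional to the collision number $n$ implies this, since then $t_n=O(\ln n)$.

In the static model the criterion of \cite{mb} holds in full generality.

\medskip\noindent{\bf Theorem 1.} {\it Let $f$ in (\ref{static}) be bounded and
measurable.

(a) The set of escaping orbits, $V_n\to\infty$, has infinite area if $\bar f>0$ and
zero area if $\bar f<0$. On each of its subsets of finite area the speed $V(t)$ at
time $t$ satisfies $t^{-1}\ln V(t)\to\bar f/\mu$ in measure. In particular, for
$\bar f\le0$ the hyperaccelerated orbits have zero area.

(b) Let $f$ be Riemann integrable. If $\bar f>0$, then $t_n^{-1}\ln V_n\to\bar f/\mu$
on every orbit which starts above some fixed speed. If $\bar f<0$ and
$0<c<|\bar f|/\mu$, then $V_n\le C\max(1,V_0e^{-c(t_n-t_0)})$ on every orbit.}
\medskip

The static approximation thus predicts that a periodic wall hyperaccelerates almost
no particle. Our main result is that this prediction fails, arbitrarily close to any
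given wall motion $L_*$.

\medskip\noindent{\bf Theorem 2.} {\it Let $L_*$ be positive, $1$-periodic and
Lipschitz. For almost every $a>0$ and every $\epsilon>0$ there is a positive
$1$-periodic Lipschitz function $L$ with the following properties, where
$b_*=a/\int_0^1dt/L_*$.

(a) $|L-L_*|\le\epsilon$, $\int_0^1|L'-L_*'|\,dt\le\epsilon$ and
$|L'|\le\max(b_*,\sup|L_*'|)+\epsilon$.

(b) The map (\ref{full}) has an open set of initial conditions, of infinite area, on
each orbit of which $V_ne^{-at_n}$ stays between two positive constants. Every
collision of these orbits occurs at a time near which $L$ is $C^1$, and raises the
speed by at least $b_*-\epsilon$.}
\medskip

For constant $L_*$ the wall hardly moves, yet it acts on these particles as a piston
which advances forever. One may also take for $L_*$ the harmonic wall, whose own
orbits are all bounded. The next result shows that the rate and the regularity are
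sharp.

\medskip\noindent{\bf Theorem 3.} {\it (a) If $|f|\le A$, every orbit of the complete
model has $\limsup t_n^{-1}\ln V_n\le A\int_0^1dt/L$.

(b) If $f$ is Riemann integrable, for instance if $L$ is piecewise $C^1$, no orbit is
hyperaccelerated.

(c) If $L$ is Lipschitz, the mean of $|\ln[V(t_0+1)/V_0]|$ over
$(t_0,V_0)\in[0,1]\times[R,2R]$ tends to zero as $R\to\infty$.

(d) Let $\omega$ be a concave modulus of continuity with $\omega(s)/s\to\infty$ as
$s\to0$, and let $b,\mu,\epsilon>0$. There is a periodic wall with
$|L-\mu|\le\epsilon$ and $|L(t+s)-L(t)|\le C\omega(|s|)$ such that $V_n=V_0+bn$ on
every orbit with $V_0>b$.}
\medskip

When $\sup|L_*'|\le b_*$, the bound in (a) for the wall of Theorem 2 is
$a+O(\epsilon)$. By (c), no Lipschitz wall accelerates all fast particles uniformly,
as the wall in (d) does.

We start with the high velocity regime, which gives Theorems 1 and 3. Let $|f|\le A$.
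On a stretch $j\le i\le n$ of an orbit with all $V_i\ge R$, and $R$ large, expansion of
$\ln(V_{i+1}/V_i)$ yields
\begin{equation}
\ln\frac{V_n}{V_j}=\sum_{i=j}^{n-1}F(t_i^*)(t_{i+1}-t_i)+O\Big(\frac{t_n-t_j}{R}\Big).
\label{riem}
\end{equation}
Here $F=f/\mu$, $t_i^*=t_i$ for (\ref{static}), and $F=f/L$, $t_i^*=t_{i+1}$ for
(\ref{full}). This is a Riemann sum of mesh $O(1/R)$. If $F$ is Riemann integrable,
then uniformly over such stretches
\begin{equation}
\ln(V_n/V_j)=[\bar F+o(1)](t_n-t_j)+O(1),\qquad R\to\infty .
\label{rate}
\end{equation}
For $\bar F>0$, an orbit which starts above a large multiple of $R$ therefore never
falls to $R$ and escapes. Letting $R\to\infty$ on its tail gives the rate $\bar F$.
For upper bounds, apply (\ref{rate}) to the longest stretch above $R$ ending at $n$.
It begins at $j=0$ or at a speed at most $R+A$. This proves Theorem 1(b). It also
proves Theorem 3(b), since $F=-(\ln L)'$ has mean zero, and Theorem 3(a), on
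replacing $F$ by the continuous majorant $A/L$.

For Theorem 1(a) we use the familiar flux balance of area-preserving
maps~\cite{meiss}. On $V>A$ the map (\ref{static}) is a product of two shears, so it
is injective and preserves area. Fix $R>2A$, and let $Z_R$ consist of the points with
$V_0\le R$ and $V_n>R$ for all $n\ge1$. The points which cross the level $R$ upwards in
one step have area $\int_0^1\max(f,0)\,dt$. Those which cross downwards have area
$\int_0^1\max(-f,0)\,dt$. Passage from an upward crossing to the next downward one is
injective and preserves area, so $Z_R$ has area at least $\bar f$. Its forward images
are disjoint by injectivity. Hence almost every point of $Z_R$ visits each bounded
strip finitely often, and for $\bar f>0$ the escaping set has infinite area.

Now write $F=F_0+h$, with $F_0$ continuous and periodic and $\int_0^1|h|$ small. On an
escaping orbit, $F_0$ and the error in (\ref{riem}) contribute $\bar F_0t+o(t)$ up to
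time $t$. Until then the speed is at most $Ce^{Ct}$. Since the images of $Z_R$ are
disjoint, the contribution of $h$ obeys
\[
\int_{Z_R}\sum_{t_i\le t}|h(t_i)|(t_{i+1}-t_i)\le
C\int_A^{Ce^{Ct}}\frac{dV}{V}\int_0^1|h|\le C'(1+t)\int_0^1|h| .
\]
As $\int|h|$ is arbitrarily small, $t^{-1}\ln V(t)\to\bar F$ in measure on $Z_R$. Every
escaping orbit enters $Z_R$ for some integer $R$, and the map has at most two branches,
both preserving area. So the convergence extends to the whole escaping set, which must
be null if $\bar F<0$. This proves Theorem 1(a).

The same splitting gives Theorem 3(c). In one period there are $O(R)$ collisions, at
speeds comparable with $R$. By invariance of area, the phase of each has a bounded
probability density. Thus $h$ contributes $O(\int|h|)$ in the mean, while the
contribution of $F_0$ tends to $\bar F_0=-\bar h$.

For Theorem 3(d) we let the wall retreat along a devil's staircase. Choose
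$1=r_0>r_1>\dots\to0$ with $r_k\ge c\,2^{-k}/\omega(2^{-k})$ for some $c>0$. Take the
Cantor set in $[0,1]$ whose stage $k$ has $2^k$ intervals of length $d_k=r_k2^{-k}$,
placed at the ends of those of stage $k-1$. Give each interval the mass $2^{-k}$,
repeat periodically, and let $\Phi$ be the distribution function, $\Phi(0)=0$. An
interval of length $s\in(d_{k+1},d_k]$ has mass at most
$3\cdot2^{-k}\le Cr_{k+1}\omega(2^{-k-1})\le C\omega(s)$, by concavity. Hence
$L(t)=\mu+b[\Phi(Mt)-Mt]/M$ has the stated bounds for a large integer $M$.

If a particle of finite speed meets this wall at time $t$, the left difference
quotients of $\Phi$ at $Mt$ are bounded. Otherwise it would have met the wall earlier.
A point of the Cantor set which is not the right end of a gap lies in the right-hand
subinterval of its stage $k$ interval for infinitely many $k$. It then has left
quotients at least $1/(2r_k)\to\infty$. So just before every impact $L'=-b$, and this
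is the velocity which enters the reflection law. Every collision adds $b$ to the speed,
and Theorem 3 is proved.

We turn to Theorem 2, where the wall may not retreat infinitely fast. The wall will
advance only during short windows around the collision times of one reference orbit.
To leave it time to return, the lengths of all the windows must have a small sum. A
bunch of particles must therefore be compressed ever more tightly around the reference
orbit. We achieve this with a small ripple which gives late particles a larger kick.
This is the phase stability of Veksler and McMillan~\cite{veksler,mcm}, combined with
the adiabatic damping of phase oscillations known from synchrotrons~\cite{cs}. The new
difficulty is periodicity. A synchrotron changes its frequency as the particles speed
up, whereas here the windows and ripples meant for all speeds are present in every
period.

Put $\lambda=e^a$, and let $\|\cdot\|$ be the distance to the nearest integer. The
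condition on $a$ is that, for some $c>0$ and $\nu=1,2$,
\begin{equation}
\|\nu\lambda^m\|\ge c\,m^{-2}\quad(m>0),\qquad
\|\nu\lambda^m\|\ge c\,\lambda^m\quad(m<0).
\label{dio}
\end{equation}
Almost every $a$ satisfies it. Indeed, let $a$ range over a compact subinterval of
$(0,\infty)$. The set where $\nu e^{am}$ is within $m^{-2}$ of the integer $j\ge1$ has
measure $O(m^{-3}/j)$, and the sum over the relevant $j$ is $O(m^{-2})$. Apply the
Borel-Cantelli lemma, and discard the countably many $a$ for which some
$\nu\lambda^m$, $m\ne0$, is an integer.

We may assume $\epsilon<b_*/2$. Let ${\cal K}$ be the set of pairs $(L,\Psi)$ of
$1$-periodic functions with
\[
|L-L_*|\le\rho,\quad {\rm Lip}\,L\le\max(b_*,\sup|L_*'|)+\epsilon,\quad
|\Psi|\le\rho,\quad|\Psi(t)-\Psi(s)|\le|t-s|^{1/2}.
\]
It is convex, and compact in the uniform norm. For each pair put $g=b+\Psi$, with the
constant $b$ fixed by
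\[
\int_0^1\frac{g}{L}\,dt=a .
\]
Take $\rho\le\epsilon$ so small that $L\ge\frac12\min L_*$ and $|g-b_*|\le\epsilon$
throughout ${\cal K}$. For a large initial speed $N$ define the scales
\[
W(t)=Ne^{at},\qquad\Omega(t)=W(t)^{1/40}.
\]
From now on the constants in $O(\cdot)$ and in the two-sided bound $\asymp$ depend only
on $L_*,a,\epsilon$. They do not depend on $N$, on the time, or on the pair.

The reference sequence starts at $\tau_0=0$, $u_0=N$ and obeys
\begin{equation}
\Delta_n:=\tau_{n+1}-\tau_n=\frac{L(\tau_n)+L(\tau_{n+1})}{2u_n},\qquad
u_{n+1}=u_n+g(\tau_{n+1}).
\label{ref}
\end{equation}
Clearly $u_n\asymp N+n$, so $\tau_n\to\infty$. By the H\"older bound,
$\ln(u_{n+1}/u_n)=\int_{\tau_n}^{\tau_{n+1}}g/L\,dt+O(u_n^{-3/2})$. The errors from $n$
onwards add up to $O(u_n^{-1/2})$. Hence there is a function
$U(t)=U_0\exp\int_0^tg/L$, with $U(t+1)=\lambda U(t)$ and $U\asymp W$, such that
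$u_n=U(\tau_n)[1+O(u_n^{-1/2})]$. Let $\theta(t)$, $t\ge0$, be the piecewise linear
phase with $\theta(\tau_n)=n$. Since $\ln(U/L)$ is Lipschitz,
\begin{equation}
u_n\asymp W(\tau_n),\qquad
\theta'(t)=\frac1{\Delta_n}=\frac{U(t)}{L(t)}\,[1+O(W(t)^{-1/2})]
\quad(\tau_n<t<\tau_{n+1}).
\label{freq}
\end{equation}

From this sequence we build a new pair $(\tilde L,\tilde\Psi)$. The window $I_n$ is the
open interval with center $\tau_n$ and radius
\[
(N+n)^{-1-1/160}\asymp\Omega(\tau_n)^{-1/4}/W(\tau_n).
\]
The open set $G=\bigcup_n(I_n+\mathbb Z)$ has measure $O(N^{-1/160})$ per period. Set
\begin{equation}
\tilde L(0)=L_*(0),\qquad\tilde L'=-g\ \mbox{ on }G,\qquad
\tilde L'=L_*'+c_0\ \mbox{ off }G,
\label{wall}
\end{equation}
where the constant $c_0$ makes $\tilde L$ periodic. Both $c_0$ and
$\int_0^1|\tilde L'-L_*'|\,dt$ are $O(N^{-1/160})$. The ripple has the profile
\[
S(\varphi)=\frac{8\sin2\pi\varphi-\sin4\pi\varphi}{12\pi}=\varphi+O(\varphi^5).
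\]
With $\Omega_n=\Omega(\tau_n)$ and $B_n=\Omega_n^2L(\tau_n)$, define
\begin{equation}
\psi(t)=B_n\Delta_nS(\theta(t))\quad(\tau_n\le t\le\tau_{n+1}),\qquad
\psi(t)=0\quad(t<0),\qquad
\tilde\Psi(t)=\sum_{m\in\mathbb Z}\psi(t+m).
\label{ripple}
\end{equation}
The function $\psi$ is continuous, vanishes at each $\tau_n$, and satisfies
\begin{equation}
\psi=O(\Omega^2/W),\qquad\psi'=O(\Omega^2).
\label{size}
\end{equation}
Its H\"older constant of exponent $1/2$ on a unit interval is thus
$O(\Omega^2W^{-1/2})$. Summing geometric series, the supremum and the H\"older constant
of $\tilde\Psi$ are $O(N^{-9/20})$. So $(\tilde L,\tilde\Psi)\in{\cal K}$ for large $N$.

The map $(L,\Psi)\mapsto(\tilde L,\tilde\Psi)$ is continuous. Indeed, $b$ and each
$\tau_n,u_n$ depend continuously on the pair. The window lengths have uniformly small
tails, so the indicator of $G$ varies continuously in $L^1[0,1]$. Likewise $\psi$ varies
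continuously on bounded intervals, and the tails in (\ref{ripple}) are uniformly small.
By Schauder's theorem, a continuous map of a nonempty compact convex subset of a Banach
space into itself has a fixed point. {\it We take a fixed point $(L,\Psi)$ as our wall.}
It satisfies Theorem 2(a). On $G$ it is $C^1$ with $f=g$, so (\ref{ref}) is a true orbit
of (\ref{full}).

We now study the stability of this orbit. For another orbit put
\[
s_n=t_n-\tau_n,\qquad x_n=u_ns_n,\qquad p_n=V_n-u_n,\qquad
E_n=\Omega_nx_n^2+p_n^2/\Omega_n .
\]
If $E_n\le2$, then $s_n=O(\Omega^{-1/2}/W)$ and $p_n=O(\Omega^{1/2})$, with the scales
taken at $\tau_n$. In particular $t_n\in I_n$ for large $N$.

\medskip\noindent{\bf Lemma.} {\it Let $N$ be large, and let all indices be nonnegative.
(i) If $E_n\le1$, then $E_{n\pm1}\le2$. (ii) If $E_j\le2$ for $n\le j\le n'$, then
$E_{n'}-E_n=O(N^{-1/80})$.}
\medskip

To prove it, subtract the flight equations in (\ref{full}) and (\ref{ref}):
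\begin{equation}
V_n(s_{n+1}-s_n)+p_n\Delta_n=\tfrac12[L(t_n)-L(\tau_n)+L(t_{n+1})-L(\tau_{n+1})].
\label{diff}
\end{equation}
Let $E_n\le2$. The right side is $O(|s_n|+|s_{n+1}-s_n|)$, so
\begin{equation}
s_{n+1}-s_n=O(\Omega^{1/2}/W^2).
\label{ds}
\end{equation}
Also $p_{n+1}-p_n=O(1)$, and therefore $E_{n+1}-E_n=O(\Omega^{-1/2})$. If instead
$E_{n+1}\le2$ is given, we first get $p_n=p_{n+1}+O(1)$, and then (\ref{ds}) in the same
way. This proves (i).

In (ii) all collisions lie in their windows, where $L'=-g$. By the H\"older bound and
(\ref{ds}), the right side of (\ref{diff}) is $-g(\tau_{n+1})s_{n+1}+O(W^{-3/2})$. As
$x_{n+1}-x_n=u_n(s_{n+1}-s_n)+g(\tau_{n+1})s_{n+1}$, the terms with $g$ cancel and
\begin{equation}
x_{n+1}=x_n-\Delta_np_n+O(W^{-3/2}),\qquad
p_{n+1}=p_n+\sum_{m\in\mathbb Z}D^m_{n+1},\qquad
D_j^m=\psi(t_j+m)-\psi(\tau_j+m).
\label{rel}
\end{equation}
Fix an integer $k\ge0$ and consider the steps with $\tau_n\in[k,k+1)$. Write $W=W(k)$
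and $\Omega=\Omega(k)$. There are $O(W)$ such steps. We divide the terms $D^m$ into four
groups.

The term $m=0$ is the ripple meant for the present speed. With $j=n$ or $n+1$, according
to the sign of $s_{n+1}$, it equals
$B_j\Delta_jS(s_{n+1}/\Delta_j)=B_js_{n+1}[1+O(\Omega^{-2})]$. Using (\ref{ds}),
$B_j=B_n[1+O(1/W)]$ and $L(\tau_n)/u_n=\Delta_n[1+O(1/W)]$, we get the restoring force
\begin{equation}
D^0_{n+1}=\Delta_n\Omega_n^2x_n+O(1/W).
\label{focus}
\end{equation}

The ripples with $\lambda^m<W^{-3/4}$ have small slopes. By (\ref{size}) their Lipschitz
constants are $O((\lambda^mW)^{1/20})$, with sum $O(\Omega^{1/2})$. Multiplied by
$|s_{n+1}|$, this gives $O(1/W)$ per step.

The ripples with $\lambda^m>W^{1/4}$ have small amplitudes, $O((\lambda^mW)^{-19/20})$.
Their sum is $O(W^{-19/16})$, again $O(1/W)$ per step.

There remain $O(\ln W)$ values $m\ne0$ with $W^{-3/4}\le\lambda^m\le W^{1/4}$. These
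ripples can be as strong as the useful one, but they cancel along the orbit. Let
$B(t)=B_n$ on $[\tau_n,\tau_{n+1})$ and $y_j=\tau_j+\sigma s_j+m$. Then
\[
D_j^m=\int_0^1B(y_j)\,s_j\,S'(\theta(y_j))\,d\sigma,\qquad
S'(\varphi)=\tfrac13(4\cos2\pi\varphi-\cos4\pi\varphi),
\]
where the integrand is zero if $y_j<0$. Fix $\sigma$. By (\ref{ds}),
$y_{j+1}-y_j=\Delta_j[1+O(W^{-1/2})]$. So $y_j$ increases, and we may drop the initial
indices with $y_j<0$. Now apply (\ref{freq}) near $\tau_j$ and near $\tau_j+m$. Since
$U/L$ is multiplied by exactly $\lambda^m$ under the shift by $m$,
\[
\theta(y_{j+1})-\theta(y_j)=\lambda^m[1+O(\delta_m)],\qquad
\delta_m=W^{-1/2}\max(1,\lambda^{-m/2}).
\]
For $\nu=1,2$ the numbers $z_j=e^{2\pi i\nu\theta(y_j)}$ therefore satisfy
$z_{j+1}-e^{2\pi i\nu\lambda^m}z_j=O(\lambda^m\delta_m)$. Summing this relation over any
run of consecutive steps of the period gives
\begin{equation}
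\Big|\sum_jz_j\Big|\le C\,\frac{1+W\lambda^m\delta_m}{\|\nu\lambda^m\|}=O(W^{7/8}).
\label{cancel}
\end{equation}
Here (\ref{dio}) bounds the quotient by $C(\lambda^{-m}+W^{1/2}\lambda^{-m/2})$ for
$m<0$, and by $Cm^2W^{3/4}$ for $m>0$.

Over the period, the supremum plus the total variation of the sequence $B(y_j)$ is
$O((\lambda^mW)^{1/20})=O(\Omega^{5/2})$, because $L$ is Lipschitz. For $s_j$ the same
quantity is $O(\Omega^{1/2}/W)$, by (\ref{ds}). Summation by parts with (\ref{cancel}),
followed by integration in $\sigma$, gives
\[
\sum_jD_j^m=O(\Omega^3W^{-1/8})=O(\Omega^{-2}).
\]
Let $Q_n$ be the total kick from this fourth group, accumulated from the first step
considered in the period up to collision $n$. We have shown that
$Q_n=O(\Omega^{-2}\ln W)=O(\Omega^{-1})$.

Put $X_n=\Omega_n^{1/2}x_n$ and $Y_n=\Omega_n^{-1/2}(p_n-Q_n)$, both $O(1)$. With
$\gamma=a/80$ we have $(\Omega_{n+1}/\Omega_n)^{1/2}=e^{\gamma\Delta_n}$. Equations
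(\ref{rel}) and (\ref{focus}) become
\begin{align*}
X_{n+1}&=X_n+\Delta_n(\gamma X_n-\Omega_nY_n)+O(\Omega^{-1/2}/W),\\
Y_{n+1}&=Y_n+\Delta_n(\Omega_nX_n-\gamma Y_n)+O(\Omega^{-1/2}/W).
\end{align*}
Up to errors of the same order, $X_n^2+Y_n^2$ changes in one step by
$2\gamma\Delta_n(X_n^2-Y_n^2)$, and $X_nY_n/\Omega_n$ changes by
$\Delta_n(X_n^2-Y_n^2)$. Hence
\[
J_n=X_n^2+Y_n^2-2\gamma X_nY_n/\Omega_n
\]
changes by $O(\Omega^{-1/2}/W)$ per step. Since $J_n=E_n+O(1/\Omega)$, the change of
$E_n$ over all or part of the period is $O(\Omega(k)^{-1/2})$. The sum over $k\ge0$ is
$O(N^{-1/80})$, and the Lemma is proved.

Take $N$ so large that the error in (ii) is below $1/2$. If $E_n<1/2$ for some $n$,
induction with (i) and (ii) gives $E_j<1$ for all $j\ge0$. All these collisions lie in
$G$ and gain $g\ge b_*-\epsilon$. Moreover $V_j\asymp u_j\asymp Ne^{at_j}$, by
(\ref{freq}). Each set $\{E_n<1/2\}$ is an open ellipse in the $(t,V)$ plane. As
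$n\to\infty$ its speeds tend to infinity and its area tends to $\pi/2$. The union of the
ellipses is therefore open and has infinite area. This proves Theorem 2.

The same wall gives the control by switching which was proposed in \cite{mb}. Let
$T_n=\tau_n+L(\tau_n)/(2u_n)$ be the instants at which the reference particle touches the
fixed wall. Drive the wall as $L(\chi(t))$, with a clock $\chi$ which starts as
$\chi(t)=t$. Whenever the clock reads some $T_n$, it may be switched between
$\chi'=1$ (case ${\bf H}$) and $\chi'=-1$ (the decelerated case ${\bf D}$), or stopped for
good (the fixed wall ${\bf F}$). It is never run back past $T_0$. The reference particle
then climbs or descends the ladder of speeds $u_n$, exponentially in time in both
directions.

\medskip\noindent{\bf Corollary.} {\it Given $K$, let $N$ be large. Under every program
with at most $K$ switches which stops at $\chi=T_n$, all particles of the bunch
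$E_0<1/2$ end with speed $u_n+O(u_n^{1/80})$.}
\medskip

To see this, let $\xi=V_n(T_n-t_n)-L(t_n)/2$ be the signed path length of a particle from
the fixed wall at $T_n$. By the definition of $T_n$,
\[
\xi=p_n(T_n-\tau_n)-V_ns_n-\tfrac12[L(t_n)-L(\tau_n)]=-x_n+O(\Omega^{1/2}/W).
\]
After a switch, the motion of the state $(\xi,V_n)$ is the time reverse of the past motion
of the state $(-\xi,V_n)$ under the unswitched clock. This reflection keeps $p_n$ and
replaces $x_n$ by $-x_n+O(\Omega^{1/2}/W)$, so it changes $E_n$ by $O(\Omega/W)$. The Lemma
holds in both directions of time. The whole program thus changes $E$ by
$O((K+1)N^{-1/80})$. For large $N$ we keep $E<1$, whence $|p_n|<\Omega_n^{1/2}$, as claimed.
Since $u_{n+1}-u_n=O(1)$, any target speed $V\ge N$ is reached within $O(V^{1/80})$, and
the direct program takes the time $a^{-1}\ln(V/N)+O(1)$.

A finite target speed needs only finitely many harmonics. The Fej\'er means of $L$ converge
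uniformly and obey the same velocity bound, and their derivatives converge uniformly on
compact subsets of $G$. By continuity, a mean of high enough degree carries the fixed bunch
$E_0\le1/4$ along the reference orbit for any prescribed number of collisions.

In conclusion, the sign of the pulse integral decides between hyperacceleration and
deceleration for every bounded pulse of the static model, but a wall which really moves is
not bound by this rule. A periodic wall of bounded velocity can accelerate an open set of
particles exponentially, at nearly the maximal rate, and can decelerate them and bring them
to a chosen speed. Lipschitz regularity is the borderline: $C^1$ walls hyperaccelerate no
orbit, and walls just rougher than Lipschitz can hyperaccelerate every fast one. The wall of
Theorem 2 comes from a fixed point argument and is not given in closed form. We leave open
whether a Lipschitz wall can hyperaccelerate almost every orbit, after a waiting time which
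depends on the orbit.

\end{document}
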